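# Maximum estimates for Forchheimer gas flows without iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celik, Hoang and Kieu proved global $L^\infty$ estimates for a doubly nonlinear parabolic equation whose drift, source and boundary flux have arbitrary power growth. Their proof is a non-homogeneous Moser iteration. We give a short proof with no iteration. We select a time interval on which the supremum of the solution is nearly maximal, and test the equation only where the solution is comparable to that supremum. There all powers of the solution can be treated as constants, and one differential inequality in the truncation level finishes the proof. The hypotheses are weaker than the original ones, and the exponents are explicit.

## 1. The problem and the results

### Setting

Let $U\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\vec\nu$. Put $Q_T=U\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. Let $g(s)=\sum_{i=0}^N a_is^{e_i}$, where $N\ge1$, $a_i>0$ and $0=e_0<\dots<e_N$. Define $K$ by $K(sg(s))=1/g(s)$.

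Following [1], we fix $0<\lambda\le1$ and consider solutions $u\ge0$ of
$$
(u^\lambda)_t=\operatorname{div}A+f(x,t,u)\ \text{ in }Q_T,\qquad A\cdot\vec\nu=B(x,t,u)\ \text{ on }\Gamma_T,
$$
where $A=K(|\nabla u+Z(u)|)(\nabla u+Z(u))$. We assume
$$
|Z(u)|\le d_0u^{\ell_Z},\qquad B\le\varphi_1+\varphi_2u^{\ell_B},\qquad f\le f_1+f_2u^{\ell_f}.
$$
The exponents $\ell_Z>0$ and $\ell_B,\ell_f\ge0$ are arbitrary, and $\varphi_i,f_i$ are nonnegative functions of $(x,t)$. Set
$$
a=\frac{e_N}{1+e_N},\qquad p=2-a\in(1,2),\qquad d=\lambda+1-p,\qquad \chi=1+\frac pn<2.
$$
As in [1], we assume $d>0$.

A prime on an exponent denotes its Hölder conjugate. Fix $q_1,\dots,q_4\in(1,\infty)$ such that
$$
\mathcal M_0=1+\|\varphi_1\|_{L^{q_1}(\Gamma_T)}^{p'}+\|\varphi_2\|_{L^{q_2}(\Gamma_T)}^{p'}+\|f_1\|_{L^{q_3}(Q_T)}+\|f_2\|_{L^{q_4}(Q_T)}
$$
is finite. With $q=\min\{q_1,q_2\}$ and $r=\min\{q_3,q_4\}$, put
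$$
\kappa=\max\Big\{r',\frac{pq'-1}{p-1}\Big\},\qquad \gamma=\frac1\kappa-\frac1\chi,
$$
$$
\eta=\max\{d,\ p(\ell_Z-1),\ \ell_f+1-p,\ p'\ell_B-p\}.
$$
In [1], the numbers $d,\chi,\kappa,q_i'$ are called $a-\delta,\kappa_f,\kappa_*,p_i$.

Like those of [1], our estimates are a priori estimates. We use only the following properties, which every classical solution has. For each $t_0>0$, the function $u$ is bounded on $U\times(t_0,T)$, and
$$u\in L^p(t_0,T;W^{1,p}(U)),\qquad u^\lambda\in W^{1,1}(t_0,T;L^1(U)).$$
For a.e. $t$ and all $0\le\phi\in W^{1,p}(U)\cap L^\infty(U)$,
$$
\int_U\big((u^\lambda)_t\,\phi+A\cdot\nabla\phi\big)\le\int_U(f_1+f_2u^{\ell_f})\phi+\int_\Gamma(\varphi_1+\varphi_2u^{\ell_B})\phi. \tag{1}
$$
Boundedness is used only qualitatively. Section 7 shows that it already follows from the finiteness of the integrals used in [1].

Constants $c,C>0$ depend only on $U$, $g$, $d_0$ and the exponents. They never depend on $u$, $T$, $f_i$ or $\varphi_i$.

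### Previous results

The main estimate of Celik, Hoang and Kieu [1, Theorem 4.4] is as follows. Assume $\kappa^2<\chi$ and let $\tilde\kappa=\sqrt{(\kappa^2+\chi)/2}$. Let $\beta=\tilde\kappa\alpha_0$, where $\alpha_0$ satisfies five lower bounds. Two of these are $\alpha_0>2$ and
$$
\alpha_0(\tilde\kappa-\kappa)\ge\eta_2:=\max\Big\{p\ell_Z,\ \ell_f,\ \frac{d+pq_2'\ell_B}{p-1}\Big\}. \tag{2}
$$
Then there are positive constants $C,\tilde\mu,\tilde\nu,\omega_1,\omega_2,\omega_3$ such that, for all $T>0$ and $0<\sigma<1$,
$$
\|u\|_{L^\infty(U\times(\sigma T,T))}\le C\Big(1+\frac1{\sigma T}\Big)^{\omega_1}(1+T)^{\omega_2}\mathcal M_0^{\omega_3}\max\big\{\|u\|_{L^\beta(Q_T)}^{\tilde\mu},\|u\|_{L^\beta(Q_T)}^{\tilde\nu}\big\}. \tag{3}
$$
Combining (3) with an $L^\beta$ estimate, they bound $u$ in terms of the data alone [1, Theorem 4.6].

The right side of (3) has no additive constant. Such "quasi-homogeneous" bounds were obtained locally by Surnachev [4], and globally for a simpler Forchheimer problem in [2].

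The proof in [1] is the only proof of (3) that I know. It requires:

- energy inequalities for all large powers of $u$, with constants tracked in the power;
- a parabolic Sobolev inequality for those powers, taken from [2];
- a reverse Hölder inequality with two different homogeneities;
- a lemma on non-homogeneous recursions, also from [2];
- a Moser iteration, which produces $\tilde\mu$ and $\tilde\nu$ as infinite products.

The later paper [3] follows the same scheme for a rotating medium. Winkert and Zacher [5] treat nonlinear boundary conditions by De Giorgi iteration, for a linear time derivative, restricted growth and bounded initial data. Recent interior bounds for doubly nonlinear equations, such as [6], also use iteration.

### What is new

**Theorem 1.** *Assume $\gamma>0$ and $\beta\gamma>\eta$. Put*
$$
\omega=\frac1{\beta\gamma-\eta},\qquad \tilde\mu=\frac{\beta\gamma}{\beta\gamma+\lambda+1},\qquad \tilde\nu=\frac{\beta\gamma}{\beta\gamma-\eta}.
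$$
*If $0<\varepsilon\le1$ and $\varepsilon<T$, then*
$$
\|u\|_{L^\infty(U\times(\varepsilon,T))}\le C\Big(\frac{\mathcal M_0}{\varepsilon}\Big)^{\omega}\max\big\{\|u\|_{L^\beta(Q_T)}^{\tilde\mu},\|u\|_{L^\beta(Q_T)}^{\tilde\nu}\big\}. \tag{4}
$$

This contains (3), as we check in Section 6. The factor $(1+T)^{\omega_2}$ disappears, and a single condition on $\beta$ remains. The hypothesis $\kappa^2<\chi$ is relaxed to $\kappa<\chi$, that is, to $q>1+n/(p-1)$ and $r>1+n/p$.

The main contribution is the proof, given in Sections 2–4, which uses none of the five ingredients above. Its tools are classical. Truncation goes back to De Giorgi and Stampacchia, and differential inequalities in the level appear in [7, 8]. The choice of the time interval is a form of the doubling argument of [9]. The new point is that this choice, together with a level that moves linearly in time, removes the double nonlinearity, all three growth terms and the time cut-offs at once.

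For the bound in terms of the data, define
$$
s_\Gamma=\max\{q_1'(\beta-\lambda),\,q_2'(\beta-\lambda+\ell_B)\},\qquad s_U=\max\{q_3'(\beta-\lambda),\,q_4'(\beta-\lambda+\ell_f)\},
$$
$$
\hat s=\frac{ps_\Gamma-\beta+d}{p-1},\qquad \nu_3=\max\{\beta-\lambda-1+p\ell_Z,\ s_U,\ \hat s\},
$$
$$
\Upsilon(t)=\int_\Gamma(\varphi_1^{q_1}+\varphi_2^{q_2})+\int_U(f_1^{q_3}+f_2^{q_4}).
$$

**Theorem 2.** *Assume in addition that $\beta\ge2$, that $\beta<\nu_3<\chi\beta-d$, and that $u(t)\to u_0$ in $L^\beta(U)$ as $t\downarrow0$. Put*
$$
\nu_4=\frac pn\cdot\frac{\nu_3-\beta}{\chi\beta-d-\nu_3},\qquad V_0=1+\int_Uu_0^\beta.
$$
*There is a constant $C_1>0$ with the following properties.*

*(i) If $\int_0^T(1+\Upsilon)<C_1V_0^{-\nu_4}$, then for $0\le t\le T$,*
$$
1+\int_Uu(t)^\beta\le\mathcal V(t):=\Big(V_0^{-\nu_4}-\frac1{C_1}\int_0^t(1+\Upsilon)\Big)^{-1/\nu_4}.
$$
*Hence (4) holds with $\|u\|_{L^\beta(Q_T)}$ replaced by $(\int_0^T\mathcal V)^{1/\beta}$.*

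*(ii) If $\int_0^T(1+\Upsilon)\le C_1(1-2^{-\nu_4})V_0^{-\nu_4}$, then*
$$
\|u\|_{L^\infty(U\times(\varepsilon,T))}\le C(\mathcal M_0/\varepsilon)^\omega(1+T)^{\tilde\nu/\beta}\big(1+\|u_0\|_{L^\beta(U)}\big)^{\tilde\nu}.
$$

This contains [1, Theorem 4.6], with the same $\nu_4$. The $L^\beta$ step, in Section 5, is a condensed form of the argument in [1, Section 3], and I claim no new idea for it. The gradient estimates of [1, Section 5] are independent of the maximum estimates and are not treated here.

## 2. Three standard inequalities

We use the trace inequality
$$
\int_\Gamma|v|\le C\int_U(|v|+|\nabla v|),\qquad v\in W^{1,1}(U), \tag{5}
$$
and the Sobolev embedding $W^{1,p}(U)\subset L^{np/(n-p)}(U)$. By Hölder's inequality, the embedding gives
$$
\int_U|v|^pz^{p/n}\le C\|v\|_{W^{1,p}(U)}^p\Big(\int_Uz\Big)^{p/n}\qquad\text{for }z\ge0. \tag{6}
$$

The only property of the flux that we need is
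$$
A\cdot\nabla u\ge c|\nabla u|^p-C(1+u^{p\ell_Z}). \tag{7}
$$
To prove it, note that $g(s)\asymp(1+s)^{e_N}$ and $1+sg(s)\asymp(1+s)^{1+e_N}$. Hence $K(\xi)\asymp(1+\xi)^{p-2}$. With $X=\nabla u+Z(u)$, this gives
$$
A\cdot\nabla u=A\cdot X-A\cdot Z\ge c|X|^p-C-C|X|^{p-1}|Z|.
$$
Young's inequality and $|\nabla u|^p\le2(|X|^p+|Z|^p)$ now yield (7).

## 3. A lower bound for the measure of a superlevel set

The lemma says that a subsolution which starts at $0$ and reaches $1$ is positive on a set of definite measure. It involves neither $\lambda$ nor the growth exponents.

**Lemma.** *Assume $\gamma>0$. Let $I=(t_0,t_1)$ have length at most $1$, and put $Q=U\times I$ and $\Sigma=\Gamma\times I$. Let $b,c_0>0$, $0\le F\in L^r(Q)$ and $0\le\Phi\in L^q(\Sigma)$. Let*
$$
0\le\theta\in W^{1,1}(I;L^1(U))\cap L^p(I;W^{1,p}(U)),\qquad\theta(t_0)=0,\qquad\operatorname*{ess\,sup}_Q\theta\ge1.
$$
*Suppose that for each $k\in(0,1)$ the function $w=(\min\{\theta,1\}-k)_+$ satisfies*
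$$
b\int_U\theta_tw+c_0\int_U|\nabla w|^p\le\int_{\{\theta(t)>k\}}F+\int_\Gamma\Phi w\qquad\text{for a.e. }t\in I. \tag{8}
$$
*Then, with $D=1+\|F\|_{L^r(Q)}+\|\Phi\|_{L^q(\Sigma)}^{p'}$ and $C=C(U,p,q,r,c_0)$,*
$$
b^{p/(n+p)}\le CD\,|\{\theta>0\}|^\gamma.
$$

*Proof.* Let $\mu=\mu(k)$ be the measure of $\{\theta>k\}\subset Q$, so that $\mu\le|U|$. Put
$$
S=\sup_{t\in I}\int_Uw^2,\qquad E=\iint_Q(w^p+|\nabla w|^p).
$$
We have $\theta_tw=\partial_tP(\theta)$, where $P(\theta)=\int_0^\theta(\min\{z,1\}-k)_+\,dz\ge w^2/2$. Integrating (8) from $t_0$ and using $w\le1$, we get
$$
bS+E\le C\iint_{\{\theta>k\}}(1+F)+C\iint_\Sigma\Phi w.
$$
The first term on the right is at most $CD\mu^{1/r'}$. For the second, (5) and Hölder's inequality give
$$\iint_\Sigma w^{q'}\le\iint_\Sigma w\le C(E\mu^{p-1})^{1/p}.$$
By Young's inequality and $(pq')'\le p'$, it follows that
$$
C\iint_\Sigma\Phi w\le C\|\Phi\|_{L^q(\Sigma)}(E\mu^{p-1})^{\frac1{pq'}}\le\frac E2+CD\mu^{\frac{p-1}{pq'-1}}.
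$$
By the definition of $\kappa$, we conclude that $bS+E\le CD\mu^{1/\kappa}$.

Apply (6) with $v=w$ and $z=w^2$, and integrate in time. With $s=p+2p/n$, and since $\chi/\kappa=1+\chi\gamma$,
$$
\iint_Qw^s\le CES^{p/n}\le\Lambda\mu^{1+\chi\gamma},\qquad\text{where }\Lambda=Cb^{-p/n}D^\chi.
$$

Now consider
$$y(k)=\iint_Qw=\int_k^1\mu(z)\,dz.$$
This function is Lipschitz and positive on $[0,1)$, and $y'=-\mu$ a.e. Hölder's inequality gives $y\le\Lambda^{1/s}\mu^{1+\rho}$ with $\rho=\chi\gamma/s$. Therefore
$$
-\frac{d}{dk}\,y^{\frac\rho{1+\rho}}=\frac{\rho}{1+\rho}\,\mu\,y^{-\frac1{1+\rho}}\ge c\,\Lambda^{-\frac1{s(1+\rho)}}\qquad\text{a.e. in }(0,1).
$$
Integrating over $(0,1)$ gives $\Lambda\,y(0)^{\chi\gamma}\ge c$. Since $y(0)\le|\{\theta>0\}|$, taking $\chi$-th roots proves the lemma. ∎

## 4. Proof of Theorem 1

Put $m(t)=\|u(t)\|_{L^\infty(U)}$ and
$$
h(z)=\min\{z^{\beta\gamma+\lambda+1},\,z^{\beta\gamma-\eta}\}.
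$$
We show that for every $\bar t\in(\varepsilon,T)$,
$$
\varepsilon\,h(m(\bar t))\le C\mathcal M_0\Big(\iint_{Q_T}u^\beta\Big)^\gamma. \tag{9}
$$
Inverting the increasing function $h$ and using $\mathcal M_0/\varepsilon\ge1$ then gives (4). We may assume $m(\bar t)>0$.

**Step 1: choose the time interval.** Let $t_*=\bar t-\varepsilon>0$. The function $H(t)=(t-t_*)h(m(t))$ is bounded on $[t_*,\bar t]$. Choose $t_1$ in this interval with $H(t_1)\ge\frac12\sup H$, and set
$$
M=m(t_1),\qquad\tau=\tfrac12(t_1-t_*),\qquad t_0=t_1-\tau,\qquad R=4^\omega.
$$
Then $H\le4\tau h(M)$ on $[t_*,\bar t]$. On $[t_0,t_1]$ we have $t-t_*\ge\tau$, so $h(m(t))\le4h(M)\le h(RM)$. Hence
$$
\varepsilon\,h(m(\bar t))\le4\tau h(M),\qquad\text{and}\qquad u\le RM\ \text{ on }U\times[t_0,t_1]. \tag{10}
$$

**Step 2: test where $u$ is comparable to $M$.** On $Q=U\times(t_0,t_1)$ define
$$
\theta=\Big(2\Big(\frac uM\Big)^\lambda-1-2R^\lambda\,\frac{t_1-t}{\tau}\Big)_+.
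$$
By (10), $\theta(t_0)=0$. Also $\|\theta(t_1)\|_{L^\infty(U)}=1$, and $\theta$ is continuous in time with values in $L^1(U)$. Thus $\operatorname{ess\,sup}_Q\theta\ge1$.

On the set $\{\theta>0\}$,
$$
2^{-1/\lambda}<\frac uM\le R,\qquad\theta_t=\frac{2(u^\lambda)_t}{M^\lambda}+\frac{2R^\lambda}\tau,\qquad\nabla\theta=2\lambda\Big(\frac uM\Big)^{\lambda-1}\frac{\nabla u}M. \tag{11}
$$
In particular, $\theta$ has the regularity required in the Lemma.

Take $\phi=2M^{1-p}w$ in (1), with $w$ as in the Lemma. By (11) and (7),
$$
(u^\lambda)_t\,\phi=M^d\Big(\theta_t-\frac{2R^\lambda}\tau\Big)w,\qquad A\cdot\nabla\phi\ge c|\nabla w|^p-CM^{-p}(1+M^{p\ell_Z})\mathbf 1_{\{\theta>k\}}.
$$
Since $u\le RM$ and $w\le1$, inequality (8) holds with $b=M^d$ and
$$
F=C\Big(\frac{M^d}\tau+M^{-p}(1+M^{p\ell_Z})+M^{1-p}(f_1+M^{\ell_f}f_2)\Big),\qquad\Phi=CM^{1-p}(\varphi_1+M^{\ell_B}\varphi_2).
$$

**Step 3: apply the Lemma.** Every exponent of $M$ in $F$ and in $\Phi^{p'}$ lies in $[-p,\eta]$, by the definition of $\eta$. Since $\tau\le1$,
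$$
D\le C\tau^{-1}\mathcal M_0\max\{M^{-p},M^\eta\}.
$$
By (11) and Chebyshev's inequality, $|\{\theta>0\}|\le CM^{-\beta}\iint_Qu^\beta$. The Lemma therefore gives
$$
\min\{M^d,1\}\le b^{p/(n+p)}\le C\tau^{-1}\mathcal M_0\max\{M^{-p},M^\eta\}\,M^{-\beta\gamma}\Big(\iint_Qu^\beta\Big)^\gamma.
$$
As $d+p=\lambda+1$, this says that $\tau h(M)\le C\mathcal M_0(\iint_Qu^\beta)^\gamma$. Together with (10), it proves (9). ∎

## 5. Proof of Theorem 2

Put
$$V(t)=1+\int_Uu^\beta,\qquad v=u^{(\beta-d)/p},\qquad W(t)=\|v\|_{W^{1,p}(U)}^p.$$
Then $|\nabla v|^p$ is a constant multiple of $u^{\beta-\lambda-1}|\nabla u|^p$.

Take $\phi=u^{\beta-\lambda}$ in (1). Use (7) on the flux term and Young's inequality, with exponents $q_i,q_i'$, on the four data terms. Add $\int_Uv^p$ to both sides. Every power of $u$ integrated over $U$ on the right has exponent in $[0,\nu_3]$, so
$$
V'+cW\le C\Big(1+\Upsilon+\int_Uu^{\nu_3}+\int_\Gamma u^{s_\Gamma}\Big). \tag{12}
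$$

For any $\zeta>0$, (5) and Young's inequality give
$$
\int_\Gamma u^{s_\Gamma}\le C\int_Uu^{s_\Gamma-(\beta-d)/p}\,(v+|\nabla v|)\le\zeta W+C_\zeta\int_Uu^{\hat s}.
$$
Since $0\le\hat s\le\nu_3$, a small $\zeta$ lets us drop the boundary term from (12), after changing $c$ and $C$.

Write $\nu_3=(1-\vartheta)\beta+\vartheta(\chi\beta-d)$ with $0<\vartheta<1$, so that $\nu_4=\frac pn\frac{\vartheta}{1-\vartheta}$. Since $u^{\chi\beta-d}=v^p(u^\beta)^{p/n}$, Hölder's inequality, (6) and Young's inequality give
$$
\int_Uu^{\nu_3}\le CV^{1-\vartheta}(WV^{p/n})^\vartheta\le\zeta W+C_\zeta V^{1+\nu_4}.
$$
Choosing $\zeta$ small again, we obtain $V'\le C(1+\Upsilon)V^{1+\nu_4}$. Equivalently,
$$(V^{-\nu_4})'\ge-\frac{1+\Upsilon}{C_1},\qquad C_1=\frac1{C\nu_4}.$$
Integration gives $V\le\mathcal V$, and Theorem 1 gives the rest of (i).

In case (ii) we have $\mathcal V\le2V_0$. Hence $\|u\|_{L^\beta(Q_T)}^\beta\le2TV_0$, and (4) gives the claim. ∎

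## 6. The theorems of [1] follow

**Theorem 4.4 of [1].** The parameters fixed there satisfy $1<\kappa<\tilde\kappa<\sqrt\chi<\sqrt2$. Thus $\kappa^{-1}+\tilde\kappa^{-1}>\sqrt2>\kappa$, and
$$
\gamma>\frac1{\kappa^2}-\frac1{\tilde\kappa^2}>\kappa\Big(\frac1\kappa-\frac1{\tilde\kappa}\Big)=\frac{\tilde\kappa-\kappa}{\tilde\kappa}>0.
$$
For $\beta=\tilde\kappa\alpha_0$, condition (2) therefore gives $\beta\gamma>\eta_2$. Comparing the definitions term by term gives $\eta_2\ge\eta$. So Theorem 1 applies. Taking $\varepsilon=\min\{1,\sigma T\}$ yields (3), with $\omega_1=\omega_3=\omega$ and any $\omega_2>0$.

**Theorem 4.6 of [1].** This theorem also assumes $\beta>\eta_0$, where $\eta_0$ is a maximum of nine numbers. After clearing denominators, that assumption includes
$$
q_1'(\beta-\lambda)>\beta,\qquad\beta>n(\ell_Z-1),\qquad s_U<\chi\beta-d,\qquad s_\Gamma<\Big(1+\frac{p-1}n\Big)\beta-d.
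$$
The first inequality gives $\nu_3\ge\hat s>s_\Gamma>\beta$. It also shows that our $\nu_3$ and $\nu_4$ equal those of [1], whose maximum contains $s_\Gamma$ as a redundant entry. The other three inequalities say exactly that the three entries of $\nu_3$ are less than $\chi\beta-d$. Finally, $\beta>\alpha_0>2$. So Theorem 2 applies and gives both parts of [1, Theorem 4.6].

In part (i) of that theorem, $\mathcal V$ is printed with $\Upsilon$ in place of $1+\Upsilon$, although its proof gives the latter. The printed form also follows if we halve $C_1$. Indeed, we then have $V\le2^{1/\nu_4}V_0$ on $[0,T]$, while either version of $\mathcal V$ is at least $V_0$.

## 7. Qualitative boundedness is automatic

The computations in [1] treat all powers of $u$ as integrable over $U\times(t_0,T)$ and $\Gamma\times(t_0,T)$. Suppose we assume only this, for each $t_0>0$, in place of boundedness. The Lemma then shows that $u$ is bounded for positive times.

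Fix $0<t_0<t_1\le\min\{T,t_0+1\}$. For $L\ge1$, put
$$
\theta=\big(u^\lambda-L-(t-t_0)^{-1}\big)_+.
$$
On $\{\theta>0\}$ we have $u>1$ and
$$0\le\theta_t-(u^\lambda)_t=(t-t_0)^{-2}\le u^{2\lambda}.$$
There we also have $\nabla\theta=j\nabla u$ with $j=\lambda u^{\lambda-1}\in(0,1]$, so that $j\ge j^p$. Thus $\theta$ has the regularity required in the Lemma, and $\theta(t_0)=0$.

Taking $\phi=w$ in (1) and using (7) gives (8) with $b=1$ and
$$
F=C(1+u^{p\ell_Z}+u^{2\lambda})+f_1+f_2u^{\ell_f},\qquad\Phi=\varphi_1+\varphi_2u^{\ell_B}.
$$
Decrease $q$ and $r$ slightly, keeping $\gamma>0$. By Hölder's inequality, $D$ is then finite, and it does not depend on $L$.

On the other hand, $|\{\theta>0\}|\to0$ as $L\to\infty$. For large $L$ the conclusion of the Lemma fails, so $\operatorname{ess\,sup}\theta<1$. That is,
$$u^\lambda\le L+1+(t-t_0)^{-1}\qquad\text{on }U\times(t_0,t_1).$$
Since $t_0$ and $t_1$ were arbitrary, $u$ is bounded away from $t=0$. Theorems 1 and 2 therefore hold for these solutions as well.

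## References

1. E. Celik, L. Hoang, T. Kieu, *Doubly nonlinear parabolic equations for a general class of Forchheimer gas flows in porous media*, Nonlinearity 31 (2018); arXiv:1601.00703. Theorem numbers refer to the arXiv version.
2. E. Celik, L. Hoang, T. Kieu, *Generalized Forchheimer flows of isentropic gases*, arXiv:1504.00742.
3. E. Celik, L. Hoang, T. Kieu, *Studying a doubly nonlinear model of slightly compressible Forchheimer flows in rotating porous media*, arXiv:2106.11925.
4. M. D. Surnachev, *On improved estimates for parabolic equations with double degeneracy*, Proc. Steklov Inst. Math. 278 (2012).
5. P. Winkert, R. Zacher, *Global a priori bounds for weak solutions to quasilinear parabolic equations with nonstandard growth*, arXiv:1512.04328.
6. P. Ambrosio, M. Vestberg, *Boundedness and contractive estimates for orthotropic, widely degenerate, doubly nonlinear diffusion equations*, arXiv:2609.15360.
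7. P. Hartman, G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966), 271–310.
8. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968, Chapter 2, §5.
9. P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems*, Duke Math. J. 139 (2007), 555–579.
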